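\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{fact}[theo]{Fact}
\newtheorem{prob}[theo]{Problem}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GG}{\mathcal G}
\newcommand{\sep}{{\rm sep}}

\begin{document}

\title[Totally ramified maximal subfields of $p$-algebras]
{On totally ramified maximal subfields of $p$-algebras
over valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(K,v)$ be a discretely valued field of characteristic $p>0$, with an
arbitrary residue field, and let $A$ be a central simple $K$-algebra of degree
$p^n$. We prove the conjecture of Chapman and Srimathy that $A$ has a totally
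ramified cyclic maximal subfield if and only if it has a totally ramified purely
inseparable one. Completeness of $K$ is not needed. When $v$ is Henselian, such
an algebra has a totally ramified Galois maximal subfield with any prescribed
group of order $p^n$. We also determine the Henselian discretely valued fields
of mixed characteristic over which the analogous statement holds in degree $p$.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $K$ be a field of characteristic $p>0$. A $p$-algebra over $K$ is a central
simple $K$-algebra $A$ whose degree $q$ is a power of $p$. By a maximal subfield
of $A$ we mean a subfield which has degree $q$ over $K$. A classical theorem of
Albert says that a division $p$-algebra has a cyclic maximal subfield exactly
when it has a maximal subfield of the form $K(\sqrt[q]{b})$ (see \cite{A},
Ch.~VII). Saltman \cite{Sa} showed that a cyclic $p$-algebra of degree $q$ is a
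crossed product for every group of order $q$ which occurs as a Galois group over
$K$. Chapman, Florence and McKinnie \cite{CFM} proved that finitely many
$p$-algebras sharing a maximal subfield $K(\sqrt[q]{b})$ also share a cyclic
one.

When $K$ carries a valuation, one may ask whether the passage from an
inseparable subfield to a cyclic one can be made to respect ramification.
Chapman and Srimathy proposed the following statement (\cite{CS},
Conjecture~1.1).

\begin{conj}\label{conj}
A $p$-algebra over a complete discretely valued field of characteristic $p$ has
a totally ramified cyclic maximal subfield if and only if it has a totally
ramified purely inseparable maximal subfield.
\end{conj}

It is easy to pass from a cyclic subfield to an inseparable one (see Lemma
\ref{easy}), so the issue is the opposite direction. An imperfect residue field
is a source of difficulty here. A cyclic extension which is totally ramified at
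its first step may then acquire an inseparable residue extension at a later
one. Several cases of the conjecture were established in \cite{CS}. Further
cases, under conditions on the $p$-rank of the residue field, were obtained by
Srimathy (\cite{Sr1}, and \cite{Sr2}, Theorem~9.2). The method of \cite{Sr1} and
\cite{Sr2} is to build auxiliary division algebras from cyclic extensions with
prescribed residue fields, and then to apply the linkage theorem of \cite{CFM}.

We prove Conjecture \ref{conj} with no condition on the residue field. The proof
gives more. The field need not be complete, the valuation need not be discrete,
and in the Henselian case the cyclic group can be replaced by any group of the
same order. Thus we obtain a form of Saltman's theorem which keeps track of the
value group and the residue field. Our method is to approximate the binomial
$T^q-b$ by Galois polynomials, all obtained by rescaling one Eisenstein
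polynomial over $\Fp(t)$.

The totally ramified purely inseparable extensions of a discretely valued field
of characteristic $p$ are the fields $K(\sqrt[q]{\pi})$, where $\pi$ is a
uniformizer. In this form the conjecture makes sense in mixed characteristic as
well. We show that there it can fail already in degree $p$, and we find all
Henselian discretely valued fields for which this happens.

\medskip\noindent
{\bf Notation and abbreviations}

\begin{itemize}
\item $p$ is a prime, $q=p^n$ with $n\ge1$, and $\Fp$ is the field with $p$
elements.
\item For a field $E$, we write $E_{\sep}$ for a separable closure, $\GG_E$ for
the absolute Galois group, and $\Br(E)$ for the Brauer group, written
additively. The class of a central simple algebra $A$ is $[A]$.
\item $X(E)$ is the group of continuous homomorphisms $\GG_E\to\mathbb Q/\ZZ$,
and $E_\chi$ is the fixed field of the kernel of $\chi\in X(E)$.
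\item Valuations are nontrivial Krull valuations. For a valued field $(K,v)$,
the value group is $v(K)$, the valuation ring is $O_v$ and the residue field is
$\widehat K$. The residue class of $a\in O_v$ is $\hat a$. We fix a prolongation
of $v$ to an algebraic closure $\overline K$ and denote it by $v$ too. If $v$ is
discrete, we assume that $v(K)=\ZZ$.
\item A finite extension $L/K$ is \emph{defectless} if
$[L:K]=[\widehat L:\widehat K]\,|v(L):v(K)|$. It is \emph{totally ramified},
abbreviated TR, if $[L:K]=|v(L):v(K)|$. By the fundamental inequality, $v$ has a
unique prolongation to $L$ in either case. We call $L/K$ \emph{inertial} if
$[L:K]=[\widehat L:\widehat K]$ and $\widehat L/\widehat K$ is separable.
\item For a polynomial $f$ over $\overline K$, $v(f)$ is the least value of its
coefficients.
\end{itemize}

\section{\bf Statement of the main results}

Our first theorem contains Conjecture \ref{conj}.

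\begin{theo}\label{main}
Let $(K,v)$ be a discretely valued field of characteristic $p$, and let $A$ be a
central simple $K$-algebra of degree $q$. The following conditions are
equivalent:

{\rm (a)} $A$ has a purely inseparable {\rm TR} maximal subfield;

{\rm (b)} $A$ has a cyclic {\rm TR} maximal subfield.

\noindent If $v$ is Henselian, they are also equivalent to:

{\rm (c)} for every group $G$ of order $q$, the algebra $A$ has a {\rm TR}
maximal subfield which is Galois over $K$ with group isomorphic to $G$.
\end{theo}

We deduce it from a result on arbitrary valuations and arbitrary types of
ramification. Let us say that two finite extensions $L$ and $M$ of $(K,v)$ are
\emph{of the same type} if both are defectless, $v(L)=v(M)$, and $\widehat L$ is
$\widehat K$-isomorphic to $\widehat M$.

\begin{theo}\label{general}
Let $(K,v)$ be a valued field of characteristic $p$, and let
$b\in K\setminus K^p$ be such that $M=K(\sqrt[q]{b})$ is defectless over $K$.

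{\rm (a)} Every central simple $K$-algebra of degree $q$ which contains $M$ has
a cyclic maximal subfield of the same type as $M$.

{\rm (b)} Assume that $v$ is Henselian. Let $G$ be a group of order $q$, and let
$A_1,\dots,A_r$ be central simple $K$-algebras of degree $q$, each containing a
copy of $M$. Then there is a Galois extension $L/K$ with group $G$, of the same
type as $M$, which embeds in every $A_i$.
\end{theo}

In mixed characteristic the answer depends on the $p$-th cyclotomic extension.

\begin{theo}\label{mixed}
Let $(K,v)$ be a Henselian discretely valued field with
${\rm char}(K)=0$ and ${\rm char}(\widehat K)=p$, and let
$\varepsilon\in K_{\sep}$ be a primitive $p$-th root of unity. The following
conditions are equivalent:

{\rm (a)} some central simple $K$-algebra of degree $p$ contains
$K(\sqrt[p]{\pi})$, for a uniformizer $\pi$, but has no cyclic {\rm TR} maximal
subfield;

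{\rm (b)} $\widehat K$ is imperfect, and $K(\varepsilon)/K$ is inertial of degree
greater than $1$.
\end{theo}

Section 3 collects facts about cyclic algebras and two lemmas on perturbations
of polynomials. In Section 4 we construct Galois polynomials close to $T^q-b$.
Theorems \ref{general} and \ref{main} are proved in Section 5, and Theorem
\ref{mixed} in Section 6. For the latter we use a construction of cyclic TR
extensions taken from Chipchakov's paper \cite{Ch}. Section 7 discusses the
limits of the results. Our references for central simple algebras and for
valuations are \cite{GS} and \cite{EP}.

\section{\bf Preliminaries}

For a field $E$, a character $\chi\in X(E)$ and an element $a\in E^*$, let
$(\chi,a)\in\Br(E)$ denote the usual cup product. It is additive in $\chi$ and
multiplicative in $a$, and it commutes with extension of scalars. We use the
following standard statements. For (a)--(c), see \cite{GS}, Chapters 2--4.
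Statement (d) is Albert's theorem (\cite{A}, Ch.~VII, Theorem~28).

\begin{fact}\label{cyc}
{\rm (a)} If $\chi$ has order $q$, then $(\chi,a)$ is the class of a cyclic
algebra of degree $q$ which contains $E_\chi$ and an element $y$ with $y^q=a$.
The classes $(\chi,a)$, $a\in E^*$, are exactly those split by $E_\chi$, and
$(\chi,a)=0$ if and only if $a$ is a norm from $E_\chi$.

{\rm (b)} A field extension of $E$ of degree $\deg(A)$ embeds in a central
simple $E$-algebra $A$ if and only if it splits $A$.

{\rm (c)} If $E'/E$ is finite and separable, $\chi'\in X(E')$ and $a\in E^*$,
then ${\rm Cor}_{E'/E}(\chi',a)=({\rm Cor}_{E'/E}\chi',a)$.

{\rm (d)} If ${\rm char}(E)=p$ and $b\in E\setminus E^p$, then every Brauer class
split by $E(\sqrt[q]{b})$ equals $(\chi,b)$ for some $\chi\in X(E)$ with
$q\chi=0$.
\end{fact}

The elementary half of Conjecture \ref{conj} holds in every characteristic. We
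include the argument for completeness.

\begin{lemm}\label{easy}
Let $(K,v)$ be a discretely valued field, and let $A$ be a central simple
$K$-algebra of degree $q$ with a cyclic {\rm TR} maximal subfield. Then $A$
contains $K(\sqrt[q]{\pi})$ for some uniformizer $\pi$ of $K$.
\end{lemm}

\begin{proof}
Write the given subfield as $K_\chi$. Then $[A]=(\chi,a)$ for some $a\in K^*$.
The norm of a uniformizer of $K_\chi$ has value $1$. Multiplying $a$ by a power
of this norm, we may assume that $a=\pi$ is a uniformizer. By Fact \ref{cyc}~(a),
$A$ contains a root of the Eisenstein polynomial $T^q-\pi$.
\end{proof}

The next two lemmas say that the type of a defectless extension, and its
presence in a given algebra, survive small changes of a defining polynomial.

\begin{lemm}\label{stable}
Let $(K,v)$ be a valued field, and let $g\in K[T]$ be monic and irreducible of
degree $q$. Assume that $M=K[T]/(g)$ is defectless over $K$. Then there is
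$\gamma\in v(K)$ such that every monic $f\in K[T]$ of degree $q$ with
$v(f-g)>\gamma$ is irreducible, and $L=K[T]/(f)$ is of the same type as $M$.
\end{lemm}

\begin{proof}
Identify both $M$ and $L$ with the space $V$ of polynomials of degree less than
$q$. Write $xy$ for the product in $M$ and $x*y$ for the product in $L$, and let
$w$ be the valuation of $M$, regarded as a function on $V$. Multiply lifts of a
$\widehat K$-basis of $\widehat M$ by elements whose values represent
$w(M)/v(K)$. Since $M/K$ is defectless, this gives a $K$-basis $e_1,\dots,e_q$
of $V$ such that
\[
w\Big(\sum_i c_ie_i\Big)=\min_i\,\big(v(c_i)+w(e_i)\big)\qquad(c_i\in K).
\]
The coordinates of $e_i*e_j$ are polynomial functions of the coefficients of
$f$, and at $f=g$ they are the coordinates of $e_ie_j$. Hence, when $v(f-g)$ is
large enough, we have $w(e_i*e_j-e_ie_j)>w(e_i)+w(e_j)$ for all $i,j$. By
bilinearity and the displayed formula,
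\begin{equation}\tag{3.1}
w(x*y-xy)>w(x)+w(y)\quad\text{for all nonzero }x,y\in V.
\end{equation}
In particular $w(x*y)=w(x)+w(y)$. So $L$ has no zero divisors, which means that
$f$ is irreducible, and $w$ is a valuation of $L$ extending $v$. Its value group
is $w(M)$. By (3.1), the identity map of $V$ induces a $\widehat K$-isomorphism
of the two residue fields. As $[L:K]=[M:K]$, it follows that $L/K$ is
defectless.
\end{proof}

\begin{lemm}\label{hensel}
Let $(K,v)$ be a Henselian field and $A$ a central simple $K$-algebra of degree
$q$. Let $\beta\in A$ generate a maximal subfield, and let $g$ be its minimal
polynomial. Then there is $\gamma\in v(K)$ such that every monic $f\in K[T]$ of
degree $q$ with $v(f-g)>\gamma$ is the reduced characteristic polynomial of an
element of $A$.
\end{lemm}

\begin{proof}
The coefficients of the reduced characteristic polynomial define a polynomial
map $c\colon A\to K^q$. Over $\overline K$, the element $\beta$ becomes a
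$q\times q$ matrix whose minimal polynomial has degree $q$. It is therefore
conjugate to the companion matrix of $g$. The map $c$ is invariant under
conjugation, and the companion matrices form a section of it. Hence the
differential of $c$ at $\beta$ is surjective over $\overline K$, and so over
$K$. Note that separability of $g$ plays no role here.

Consequently there is a $K$-linear map $j\colon K^q\to A$ such that
\[
c(\beta+j(x))=c(\beta)+x+h(x),
\]
where all monomials in the components of $h$ have degree at least $2$. Choose
$d\in K^*$ of such large value that all coefficients of $h_d(x)=d^{-1}h(dx)$
have positive value. For $y\in O_v^q$, the system $x+h_d(x)=y$ reduces to
$x=\hat y$ over $\widehat K$, and its Jacobian matrix reduces to the identity.
By Hensel's lemma in several variables (\cite{Mi}, Ch.~I, Theorem~4.2), it has a
solution in $O_v^q$. Thus the image of $c$ contains $c(\beta)+dO_v^q$.
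\end{proof}

\section{\bf Galois polynomials close to a purely inseparable binomial}

We start with extensions of the rational function field $\Fp(t)$. Put
$R=\Fp[t]_{(t)}$. The existence statement below goes back to Witt \cite{W1}, and
the relation in part (b) is a familiar identity for his symbols \cite{W2}.

\begin{lemm}\label{witt}
Let $G$ be a group of order $q$.

{\rm (a)} There is a Galois extension $N=\Fp(t)(z)$ of $\Fp(t)$ with group $G$,
such that the minimal polynomial $Z^q+a_{q-1}Z^{q-1}+\dots+a_0$ of $z$ satisfies
\begin{equation}\tag{4.1}
a_1,\dots,a_{q-1}\in tR,\qquad a_0\in -t+t^2R.
\end{equation}

{\rm (b)} If $G$ is cyclic, one can take $N=\Fp(t)_\psi$, where $\psi$ is a
character of order $q$ with $(\psi,t)=0$.
\end{lemm}

\begin{proof}
Suppose that $N/\Fp(t)$ is Galois of degree $q$ and that its inertia group at
$t=0$ is the whole Galois group. The residue field $\Fp$ is perfect, so $N$ is
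TR at $t=0$. A uniformizer $z$ of $N$ at this place generates $N$ and has an
Eisenstein minimal polynomial over $R$. Write $a_0\equiv-ct\pmod{t^2}$, with
$c\in\Fp^*$. Replacing $z$ by $c^{-1}z$ multiplies $a_0$ by $c^{-q}=c^{-1}$ and
yields (4.1). So it suffices to find extensions with full inertia group.

(a) Let $\Phi$ be the Frattini subgroup of $G$, and let $G/\Phi$ have order
$p^k$. Choose distinct positive integers $m_1,\dots,m_k$ prime to $p$. Every
nontrivial $\Fp$-linear combination of the $t^{-m_i}$ has a pole of order prime
to $p$ at $t=0$. Hence the equations $x_i^p-x_i=t^{-m_i}$ define a homomorphism
$\GG_{\Fp(t)}\to G/\Phi$ which maps an inertia group $I$ at $t=0$ onto $G/\Phi$.
The group $\GG_{\Fp(t)}$ has cohomological $p$-dimension at most $1$, so this
homomorphism lifts to $G$ (see \cite{S1}, Ch.~II, 2.2 and Ch.~I, 3.4). The image
of $I$ in $G$ maps onto $G/\Phi$, and therefore equals $G$.

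(b) Let $\psi$ be the Artin--Schreier--Witt character of the Witt vector
$(t^{-1},0,\dots,0)$ of length $n$. Then $q\psi=0$, and $p^{n-1}\psi$ corresponds
to the equation $x^p-x=t^{-1}$, which is ramified at $t=0$. So the restriction
of $\psi$ to $I$ has order $q$. At a place other than $0$ and $\infty$, the
character $\psi$ is unramified and $t$ is a unit. At $\infty$ the Witt vector
reduces to zero, so $\psi$ is locally trivial. Thus all local invariants of
$(\psi,t)$ vanish, except possibly the one at $t=0$. The sum of the invariants
is zero, and a Brauer class of a global field is determined by its invariants.
Hence $(\psi,t)=0$.
\end{proof}

For the rest of this section, $(K,v)$ is a valued field of characteristic $p$,
$b\in K\setminus K^p$, and $\beta\in\overline K$ is the $q$-th root of $b$. Fix
$G$, $N$ and $z$ as in Lemma \ref{witt}.

Let $d\in K^*$ and put $t_d=d^qb$. Since $t_d\notin K^p$, this element is
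transcendental over $\Fp$. The rule $t\mapsto t_d$ therefore defines an
embedding of $\Fp(t)$ in $K$, which we extend to an embedding
$\iota\colon N\to K_{\sep}$. There is a continuous homomorphism
$\rho_d\colon\GG_K\to G$ with $g\circ\iota=\iota\circ\rho_d(g)$ for all
$g\in\GG_K$. Define
\[
\theta_\sigma=d^{-1}\iota(\sigma z)\qquad(\sigma\in G).
\]
These elements depend on $d$, and they satisfy
\begin{equation}\tag{4.2}
g(\theta_\sigma)=\theta_{\rho_d(g)\sigma}\qquad(g\in\GG_K,\ \sigma\in G).
\end{equation}

\begin{lemm}\label{close}
For each $\delta\in v(K)$, the inequalities $v(\theta_\sigma-\beta)>\delta$,
$\sigma\in G$, hold whenever $v(d)$ is sufficiently large.
\end{lemm}

\begin{proof}
We may assume that $v(t_d)>0$. As $v$ is trivial on $\Fp$, this gives
$\iota(R)\subseteq O_v$. Put $y=d\theta_\sigma$. By (4.1), there are
$r_0,\dots,r_{q-1}\in O_v$ such that
\[
y^q=t_d\Big(1+r_0t_d+\sum_{i=1}^{q-1}r_iy^i\Big).
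\]
Hence $y$ is integral over $O_v$, and then $v(y)>0$. So the expression in
brackets is a unit, and $v(y)=v(t_d)/q$. Dividing by $d^q$, we obtain
\[
(\theta_\sigma-\beta)^q=\theta_\sigma^q-b
=b\Big(r_0t_d+\sum_{i=1}^{q-1}r_iy^i\Big).
\]
It follows that
\[
q\,v(\theta_\sigma-\beta)\ \ge\ v(b)+v(t_d)/q\ =\ v(d)+(1+1/q)\,v(b),
\]
which proves the lemma.
\end{proof}

We shall need to recognize Galois extensions from such families of roots. The
following statement applies to any homomorphism $\rho$, not only to $\rho_d$.

\begin{lemm}\label{recog}
Assume that $M=K(\beta)$ is defectless over $K$, and let $\gamma\in v(K)$. There
is $\delta\in v(K)$ with the following property. Let $\rho\colon\GG_K\to G$ be a
continuous homomorphism, and let $\eta_\sigma\in K_{\sep}$, $\sigma\in G$,
satisfy
\[
g(\eta_\sigma)=\eta_{\rho(g)\sigma},\qquad v(\eta_\sigma-\beta)>\delta
\qquad(g\in\GG_K,\ \sigma\in G).
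\]
Put $f=\prod_{\sigma\in G}(T-\eta_\sigma)$. Then:

{\rm (a)} $f$ is an irreducible polynomial over $K$, and
$v\big(f-(T^q-b)\big)>\gamma$;

{\rm (b)} $\rho$ is surjective, and $L=K(\eta_1)$ is the fixed field of its
kernel;

{\rm (c)} $L$ is of the same type as $M$.
\end{lemm}

\begin{proof}
Enlarge $\gamma$ so that Lemma \ref{stable} applies to the polynomial $T^q-b$.
The coefficients of $f$ lie in $K_{\sep}$ and are fixed by $\GG_K$, so
$f\in K[T]$. Since $(T-\beta)^q=T^q-b$, continuity of the elementary symmetric
functions gives $v(f-(T^q-b))>\gamma$ as soon as $\delta$ is large enough. This
choice of $\delta$ depends only on $b$, $q$ and $\gamma$. Now Lemma
\ref{stable} proves (a) and (c).

The irreducible polynomial $f$ has a root in $K_{\sep}$, so it is separable.
Thus the $\eta_\sigma$ are pairwise distinct, and $\GG_K$ permutes them
transitively. Transitivity means that $\rho$ is surjective. Distinctness shows
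that the stabilizer of $\eta_1$ is the kernel of $\rho$. This proves (b).
\end{proof}

\section{\bf Proof of Theorems \ref{general} and \ref{main}}

We keep the notation of Section 4 and begin with the Henselian case.

\begin{proof}[Proof of Theorem \ref{general} {\rm (b)}]
Each $A_i$ contains an element with minimal polynomial $T^q-b$. Choose $\gamma$
so that the conclusion of Lemma \ref{hensel} holds for all these $r$ elements,
and let $\delta$ be given by Lemma \ref{recog}. By (4.2) and Lemma \ref{close},
the family $(\theta_\sigma)$ satisfies the hypotheses of Lemma \ref{recog} when
$v(d)$ is large. We obtain a Galois extension $L=K(\theta_1)$ with group $G$, of
the same type as $M$. The minimal polynomial $f$ of $\theta_1$ satisfies
$v(f-(T^q-b))>\gamma$. So $f$ is the reduced characteristic polynomial of some
$x_i\in A_i$, for every $i$. Since $f$ is irreducible and $f(x_i)=0$, the
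subalgebra $K[x_i]$ is isomorphic to $L$.
\end{proof}

If $v$ is not Henselian, Lemma \ref{hensel} is unavailable. Instead we add
$\rho_d$ to a character which defines the algebra. The roots belonging to the
sum of the two characters turn out to be weighted averages of the
$\theta_\sigma$, with weights that do not depend on $d$.

\begin{proof}[Proof of Theorem \ref{general} {\rm (a)}]
Let $A$ be the given algebra. Take $G=q^{-1}\ZZ/\ZZ$, written additively, and
choose $N$ and $\psi$ as in Lemma \ref{witt}~(b), identifying the Galois group
of $N$ with $G$ by means of $\psi$. Then $\rho_d\in X(K)$ is the restriction of
$\psi$ along the embedding $t\mapsto t_d$. Hence $(\rho_d,d^qb)=0$. Since
$q\rho_d=0$, this gives $(\rho_d,b)=0$. By Fact \ref{cyc}~(b) and (d), there is a
character $\chi\colon\GG_K\to G$ with $[A]=(\chi,b)$. Therefore
\begin{equation}\tag{5.1}
[A]=(\chi+\rho_d,\,b)\qquad\text{for every }d\in K^*.
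\end{equation}

Fix $e\in K_\chi$ whose trace over $K$ is $1$. If $\sigma=\chi(g)$ for some
$g\in\GG_K$, put $e_\sigma=g(e)$. If $\sigma\in G$ is not in the image of
$\chi$, put $e_\sigma=0$. Then
\[
\sum_{\sigma\in G}e_\sigma=1,\qquad g(e_\sigma)=e_{\sigma+\chi(g)}
\qquad(g\in\GG_K,\ \sigma\in G).
\]
For $\tau\in G$, define
\[
\eta_\tau=\sum_{\sigma\in G}e_\sigma\,\theta_{\tau-\sigma}\in K_{\sep}.
\]
By (4.2), we have
\[
g(\eta_\tau)=\sum_{\sigma\in G}e_{\sigma+\chi(g)}\,
\theta_{\tau-\sigma+\rho_d(g)}=\eta_{\tau+\chi(g)+\rho_d(g)}.
\]
Moreover,
\[
\eta_\tau-\beta=\sum_{\sigma\in G}e_\sigma\,(\theta_{\tau-\sigma}-\beta).
\]
The $e_\sigma$ are independent of $d$. So Lemma \ref{close} shows that all the
values $v(\eta_\tau-\beta)$ exceed any prescribed bound when $v(d)$ is large.
For such $d$ we may apply Lemma \ref{recog} to $\rho=\chi+\rho_d$. We find that
$\rho$ has order $q$ and that $L=K_\rho$ is of the same type as $M$. By (5.1),
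$L$ splits $A$. Hence it embeds in $A$ as a maximal subfield.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (b)$\Rightarrow$(a) is Lemma \ref{easy}, and
(c)$\Rightarrow$(b) is clear. Assume (a), and let $M$ be a purely inseparable TR
maximal subfield of $A$. A uniformizer $\beta$ of $M$ has value $1/q$, so
$M=K(\beta)$. The element $b=\beta^q$ lies in $K$ and has value $1$, whence
$b\notin K^p$. The extension $M/K$ is defectless, and every extension of the
same type is TR. Now Theorem \ref{general}~(a) gives (b). If $v$ is Henselian,
Theorem \ref{general}~(b) gives (c).
\end{proof}

\begin{rema}
The cyclic subfield is explicit. Suppose that $A$ is the Witt symbol algebra
$[\omega,\pi)$, where $\omega$ is a Witt vector of length $n$ and $\pi$ is a
uniformizer. Take $b=\pi$ and $d=\pi^k$ above. The proof shows that, for all
large $k$, the Witt vector $\omega+(\pi^{-1-kq},0,\dots,0)$ defines a cyclic TR
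maximal subfield of $A$.
\end{rema}

\section{\bf Proof of Theorem \ref{mixed}}

In this section $(K,v)$ and $\varepsilon$ are as in Theorem \ref{mixed}. Put
\[
K'=K(\varepsilon),\qquad m=[K':K],\qquad \kappa=v(1-\varepsilon)=v(p)/(p-1).
\]
Recall that $m$ divides $p-1$. Let $\varphi$ generate the Galois group of
$K'/K$, and choose positive integers $s,\ell$ with
$\varphi(\varepsilon)=\varepsilon^s$ and $s\ell\equiv1\pmod p$.

For $\lambda\in K'^*$, let $\chi_\lambda\in X(K')$ be its Kummer character with
respect to $\varepsilon$, and write $(\lambda,a)$ for $(\chi_\lambda,a)$. Then
$(1-y,y)=0$ and $(-y,y)=0$ whenever these symbols are defined. As $p\nmid m$,
restriction to $K'$ is injective on the $p$-torsion of $\Br(K)$, and it
identifies the $p$-torsion of $X(K)$ with $\Lambda/K'^{*p}$, where
\[
\Lambda=\{\lambda\in K'^*:\ \varphi(\lambda)\lambda^{-s}\in K'^{*p}\}.
\]
If $\chi$ corresponds to $\lambda$, then $(\chi,a)$ restricts to $(\lambda,a)$,
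for $a\in K^*$. Again because $p\nmid m$, the extension $K_\chi/K$ is TR of
degree $p$ if and only if $K'(\sqrt[p]{\lambda})/K'$ is. In this case we call
$\chi$ and $\lambda$ totally ramified. For every $\lambda\in K'^*$, the product
\[
\Omega(\lambda)=\prod_{i=0}^{m-1}\varphi^i(\lambda)^{\ell^i}
\]
lies in $\Lambda$ (see \cite{Ch}, Lemmas 4.5 and 4.6, for this operator and the
description of cyclic extensions, which is due to Albert).

The next lemma is contained in \cite{Ch}, Lemmas 4.4~(a) and 5.1~(a), apart from
the relation $(\mu_j,\pi)=0$. We recall the short computations.

\begin{lemm}\label{mu}
{\rm (a)} Let $\lambda\in K'^*$ and $h=v(\lambda-1)$. If $0<h<p\kappa$ and
$h\notin p\,v(K')$, then $K'(\sqrt[p]{\lambda})/K'$ is {\rm TR} of degree $p$.

{\rm (b)} Let $\pi$ be a uniformizer of $K$, and let $j$ be an integer prime to
$p$ with $0<j<p\kappa$. Then $p\kappa-j\notin p\,v(K')$, and the element
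\[
\mu_j=\Omega\big(1-(1-\varepsilon)^p\pi^{-j}\big)\in\Lambda
\]
satisfies $v(\mu_j-1)=p\kappa-j$ and $(\mu_j,\pi)=0$. In particular, $\mu_j$ is
totally ramified.
\end{lemm}

\begin{proof}
(a) Write $\lambda=(1+x)^p$, so that $v(x)>0$. If $v(x)\ge\kappa$, the binomial
formula gives $h\ge p\kappa$. Hence $v(x)<\kappa$, and the same formula gives
$h=p\,v(x)$. Thus $v(x)$ has order $p$ modulo $v(K')$.

(b) We have $\kappa\in v(K')$, and the index of $\ZZ$ in $v(K')$ is prime to
$p$. This proves the first assertion. Put $y=(1-\varepsilon)^p\pi^{-j}$, so that
$v(y)=p\kappa-j>0$. The residue class of
$(1-\varepsilon^{s^i})/(1-\varepsilon)$ is $s^i$, and hence so is that of
$\varphi^i(y)/y$. It follows that $\mu_j=1-my+y'$ with $v(y')>v(y)$. Therefore
$v(\mu_j-1)=v(y)$. Finally, $\varphi^i(y)$ is the product of $\pi^{-j}$ and a
$p$-th power, so
\[
0=\big(1-\varphi^i(y),\varphi^i(y)\big)=-j\,\big(1-\varphi^i(y),\pi\big).
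\]
As $p\nmid j$, we get $(1-\varphi^i(y),\pi)=0$ for every $i$. Hence
$(\mu_j,\pi)=0$.
\end{proof}

When $K'/K$ is ramified, every element of $\Lambda$ can be brought as close to
$1$ as one particular $\mu_j$.

\begin{lemm}\label{level}
Assume that $K'/K$ is not inertial, and let $j$ be the integer part of
$p\kappa$. Then $0<j<p\kappa$ and $p\nmid j$. Every coset in $\Lambda/K'^{*p}$
contains an element $\lambda$ with $v(\lambda-1)\ge p\kappa-j$.
\end{lemm}

\begin{proof}
The extension $K'/K$ is tame, so its inertia group is cyclic of order
$e=|v(K'):\ZZ|>1$. Let $\tau$ be a generator, and write
$\tau(\varepsilon)=\varepsilon^u$. Then $u\not\equiv1\pmod p$, and
$\tau(\lambda)\lambda^{-u}\in K'^{*p}$ for all $\lambda\in\Lambda$. For
$x\in K'^*$, the residue class of $\tau(x)/x$ depends only on $v(x)$ modulo
$\ZZ$. It defines an injective homomorphism
\[
\Theta\colon v(K')/\ZZ\longrightarrow\widehat{K'}^{\,*}
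\]
(see \cite{S2}, Ch.~IV, \S2). Its values lie in $\Fp^*$, because $e$ divides
$p-1$. Taking $x=1-\varepsilon$, we find that $\Theta(\kappa)=u$, and so
$\Theta(p\kappa)=u$ as well.

In particular $\kappa\notin\ZZ$, so $v(p)=a(p-1)+r$ with integers $a\ge0$ and
$0<r<p-1$. Then
\[
p\kappa=ap+r+\frac{r}{p-1},\qquad j=ap+r.
\]
This proves the assertions about $j$.

Let $\lambda\in\Lambda$. We have $(1-u)v(\lambda)\in p\,v(K')$, so after
multiplication by a $p$-th power we may assume that $\lambda$ is a unit. Since
$\tau$ acts trivially on $\widehat{K'}$, the element $\hat\lambda^{1-u}$ is a
$p$-th power in $\widehat{K'}$, and hence so is $\hat\lambda$. We may therefore
assume that $\lambda=1+x$ with $h=v(x)>0$.

Suppose that $h<p\kappa-j$. Then $h\not\equiv p\kappa$ modulo $\ZZ$, so
$\Theta(h)\ne u$. Represent $\Theta(h)-u$ by an integer $k$, which is prime to
$p$. The $p$-th power $\nu=\tau(\lambda)\lambda^{-u}$ equals $1+kx+x'$ with
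$v(x')>h$. If $c$ is an integer with $ck\equiv-1\pmod p$, then
$v(\lambda\nu^c-1)>h$. As $v(K')$ is discrete, finitely many steps of this kind
lead to the required representative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mixed}]
Assume first that (b) does not hold. Let $A$ be a central simple $K$-algebra of
degree $p$ containing $K(\sqrt[p]{\pi})$, where $\pi$ is a uniformizer. The
algebra $A\otimes_KK'$ is split by $K'(\sqrt[p]{\pi})$. By Fact \ref{cyc}~(a)
and the skew-symmetry of symbols, its class is $(\lambda_0,\pi)$ for some
$\lambda_0\in K'^*$. Taking corestrictions and using Fact \ref{cyc}~(c), we get
$m[A]=({\rm Cor}\,\chi_{\lambda_0},\pi)$. So $[A]=(\chi,\pi)$ for some
$\chi\in X(K)$ with $p\chi=0$. Let $\lambda\in\Lambda$ correspond to $\chi$.

It suffices to find $\mu\in\Lambda$ such that $(\mu,\pi)=0$ and $\lambda\mu$ is
totally ramified. Indeed, the character $\chi'$ corresponding to $\lambda\mu$
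then satisfies $[A]=(\chi',\pi)$, and $K_{\chi'}$ is a cyclic TR maximal subfield
of $A$. At least one of the following three cases occurs.

\emph{Case 1: $m=1$.} One of $\lambda$ and $-\pi\lambda$ has value prime to $p$.
So we can take $\mu=1$ or $\mu=-\pi$.

\emph{Case 2: $\widehat K$ is perfect.} Every extension of $K$ of degree $p$ is
then TR or inertial. If $\chi$ is totally ramified, take $\mu=1$. Otherwise
$\chi$ is unramified, and we take $\mu=\mu_1$; note that $1<p\kappa$. The sum of
an unramified character and a ramified one is ramified, so $\lambda\mu_1$ is
totally ramified.

\emph{Case 3: $K'/K$ is not inertial.} Choose $j$ and the representative
$\lambda$ as in Lemma \ref{level}. If $v(\lambda-1)=p\kappa-j$, take $\mu=1$. If
$v(\lambda-1)>p\kappa-j$, take $\mu=\mu_j$. In both cases
$v(\lambda\mu-1)=p\kappa-j$, and $\lambda\mu$ is totally ramified by Lemma
\ref{mu}.

This proves (a)$\Rightarrow$(b). Assume now that (b) holds, and put
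$k'=\widehat{K'}$. Then $v(K')=\ZZ$, the automorphism $\varphi$ induces a
generator $\hat\varphi$ of the Galois group of $k'/\widehat K$, and $s$ has order
$m>1$ in $\Fp^*$. By Hilbert's Theorem 90, there is $\xi\in k'^*$ with
$\hat\varphi(\xi)=s\xi$. Choose $c\in\widehat K\setminus\widehat K^p$. As
$k'/\widehat K$ is separable, $c\notin k'^p$. So one of $\xi$ and $c\xi$, say
$x$, is not a $p$-th power in $k'$. We have $\hat\varphi(x)=sx$.

Let $w\in K'$ be a unit with residue class $1+x$, and put
$\lambda=\Omega(w)\in\Lambda$. In the module of absolute differentials of $k'$,
we compute
\[
\frac{d\hat\lambda}{\hat\lambda}
=\sum_{i=0}^{m-1}\frac{\ell^is^i\,dx}{1+s^ix}
=\frac{m\,dx}{1-(-x)^m}\ne0.
\]
Here we have used that the $s^i$ run through all $m$-th roots of unity, and that
$x$ is transcendental over $\Fp$. Hence $\hat\lambda\notin k'^p$. Let
$\chi\in X(K)$ correspond to $\lambda$, let $\pi$ be a uniformizer of $K$, and
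let $A$ be the cyclic algebra of degree $p$ with class $(\chi,\pi)$. It contains
$K(\sqrt[p]{\pi})$.

Suppose that $A$ has a cyclic TR maximal subfield. Then
$(\lambda,\pi)=(\lambda',a)$ in $\Br(K')$, for some totally ramified
$\lambda'\in\Lambda$ and some $a\in K^*$. The definition of $\Lambda$ gives
$(1-s)v(\lambda')\in p\ZZ$, so we may assume that $\lambda'$ is a unit. Its
residue class is a $p$-th power, since $K'(\sqrt[p]{\lambda'})$ has residue field
$k'$. So we may even assume that $\hat\lambda'=1$.

By the Merkurjev--Suslin theorem \cite{MS}, the map
$K_2(K')/pK_2(K')\to\Br(K')$ defined by the symbols is injective. Hence
$\{\lambda,\pi\}\equiv\{\lambda',a\}$ modulo $pK_2(K')$. Apply the tame symbol
$K_2(K')\to k'^*$. It sends $\{\lambda,\pi\}$ to $\hat\lambda^{\pm1}$ and
$\{\lambda',a\}$ to $1$. We conclude that $\hat\lambda\in k'^p$, a
contradiction. This proves (b)$\Rightarrow$(a).
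\end{proof}

\begin{rema}
Fields satisfying Theorem \ref{mixed}~(b) exist for every odd $p$. Let $K_0$ be
the completion of $\mathbb Q(x)$ at the $p$-adic Gauss valuation, and let $c$ be
an integer which is a primitive root modulo $p$. Put
$K=K_0(\sqrt[p-1]{-cp})$, so that $\widehat K=\Fp(x)$. Since
$\mathbb Q_p(\varepsilon)=\mathbb Q_p(\sqrt[p-1]{-p})$, we have
$K(\varepsilon)=K(\sqrt[p-1]{c})$. This extension is inertial of degree $p-1$.
\end{rema}

\section{\bf Further remarks and open problems}

The assumption in Theorem \ref{general} that $M/K$ is defectless cannot simply
be omitted. If $K$ is separably closed and imperfect, then the matrix algebra
$M_q(K)$ contains $K(\sqrt[q]{b})$ for each $b\in K\setminus K^p$, while $K$ has
no Galois extension of degree $q$.

The Henselian hypothesis enters the proof of Theorem \ref{general}~(b) only
through Lemma \ref{hensel}. Section 5 avoids that lemma for cyclic groups by
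adding two characters, and we have no substitute for this step for other groups.

\begin{prob}
Does condition {\rm (a)} of Theorem \ref{main} imply condition {\rm (c)} when
$v$ is not Henselian?
\end{prob}

In mixed characteristic, Theorem \ref{mixed} treats degree $p$ only. In large
degree there is another obstruction. Kurihara showed that a complete discretely
valued field of his type II has no cyclic TR extension of degree $p^n$ once $n$
is large (\cite{Ku}, 12.2). Over such a field, $M_{p^n}(K)$ contains
$K(\sqrt[p^n]{\pi})$ but no cyclic TR maximal subfield. This suggests the
following question.

\begin{prob}
Let $n\ge2$. For which Henselian discretely valued fields $K$ of characteristic
$0$ and residue characteristic $p$ does every central simple $K$-algebra of
degree $p^n$ which contains $K(\sqrt[p^n]{\pi})$, for some uniformizer $\pi$,
have a cyclic {\rm TR} maximal subfield?
\end{prob}

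\end{document}
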